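\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ch}{ch}
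\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Standard conjecture D for local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions and codimensions in which the local analogue of Grothendieck's standard conjecture D holds for all complex isolated complete intersection singularities. It holds for hypersurfaces and in even dimension. In every odd dimension at least three, it fails in every codimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth projective variety, Grothendieck's standard conjecture D predicts that intersection numbers detect every algebraic cycle whose cohomology class is nonzero. The same question can be asked at a singular point. Let $V$ be a complex algebraic variety of dimension $d\geq2$ with a normal isolated singularity $o$. Write $R$ for the local ring at $o$, $L$ for the link, and $G_0(R)$ for the Grothendieck group of finitely generated $R$-modules. A bounded complex $F$ of finitely generated free $R$-modules with homology of finite length defines an intersection multiplicity
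\[
\chi_F:G_0(R)\to\ZZ,\qquad \chi_F(M):=\sum_i(-1)^i\dim_\CC H_i(F\ot_RM).
\]
Following Kurano \cite{Ku}, a class is \emph{numerically trivial} if every $\chi_F$ vanishes on it. We call a class \emph{homologically trivial} if it lies in the kernel of the Chern character
\[
\ch_L:G_0(R)\to H^{\mathrm{even}}(L;\QQ).
\]
Homologically trivial classes are numerically trivial. We say that \emph{$R$ satisfies D} if the converse holds. When $R$ is Cohen--Macaulay, it suffices to let $F$ run over resolutions of modules of finite length and finite projective dimension \cite[Proposition 2]{RS}. Thus D asks for as many such modules as the topology of the link allows.

Dutta, Hochster and McLaughlin \cite{DHM} found the first module of this kind for which Serre's vanishing property fails. Roberts and Srinivas \cite{RS} explained such examples on cones in terms of cycles on the base. They showed that the numerical classes on a cone defined over $\overline{\QQ}$ are those predicted by the base if the standard conjectures and the Bloch--Beilinson conjectures hold. They also gave a cone over $\CC$ for which this prediction fails; see also \cite[Section 7]{Ku}.

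For complete intersections the results so far point in the positive direction. Dao and Kurano \cite{DK1} proved that a nonzero divisor class on a three-dimensional isolated hypersurface singularity is never numerically trivial. Brown and Walker \cite{BW} proved the version of conjecture D in which $\chi_F$ is replaced by the Euler pairing of matrix factorizations. In \cite[Section 5]{DK2}, Dao and Kurano asked when the group of numerically trivial divisor classes is finite. Isolated complete intersections of dimension at least four are factorial, so in dimension at least three the remaining case among complete intersections is that of threefolds of codimension at least two.

The following theorem decides D for complete intersections of each dimension and codimension, and answers this remaining case in the negative. By codimension we mean the embedding dimension minus the dimension.

\begin{theorem*}
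Let $d\geq2$ and $c\geq1$.
\begin{enumerate}
\item If $c=1$ or $d$ is even, then every isolated complete intersection singularity of dimension $d$ and codimension $c$ satisfies D.
\item Let $c\geq2$ and $d=2m+1$. Suppose that $e\geq3$, or that $e=2$ and $c\geq4$. Let $R$ be the local ring at the origin of the variety in $\CC^{d+c}$ defined by $c$ very general forms of degree $e$ vanishing on a fixed linear subspace $\Pi$ of dimension $m+1$. Then $R$ is an isolated complete intersection singularity, and
\[
\chi_F(M)=\rank(M)\,\chi_F(R)\qquad\text{for all $F$ and $M$.}
\]
The class of $\cO_\Pi$ is numerically trivial but not homologically trivial. In particular $R$ does not satisfy D.
\end{enumerate}
\end{theorem*}

Here ``very general'' can be taken to mean that the coefficients are algebraically independent over $\QQ$. The smallest example is given by two cubics in five variables.

Part (1) is a short deduction from known results, chiefly those of \cite{BW,DK1}. Part (2) is the new contribution. It rests on a statement about the projective complete intersection $X$ defined by the same forms: no cycle of codimension $m$ with nonzero cohomology class is annihilated by the hyperplane class in the Chow ring (Theorem~\ref{chow}). This is the opposite of what happens on a hypersurface, where the self-intersection formula shows that the hyperplane class annihilates every cycle of degree zero. See \cite{Mb} for vanishing results on some complete intersections.

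Our method is that of infinitesimal invariants, developed by Green \cite{Gr} and Voisin \cite{Vo1} and used for a related zero-cycle by Green and Griffiths \cite{GG}. We combine it with Nori's approach to connectivity \cite{No}. Nori's theorem does not apply as it stands, because our linear system has a base locus. We prove the logarithmic version that we need.

\subsection{Outline of paper}
In \S~\ref{link} we compare the two equivalence relations by means of the link. In \S~\ref{mf} we state the results on matrix factorizations that are used for hypersurfaces, and in \S~\ref{cones} we reduce the case of a cone to a question about the Chow ring of its base. The family of complete intersections containing a linear space and its infinitesimal invariants are set up in \S~\ref{family} and \S~\ref{inv}. A Koszul complex is computed in \S~\ref{koszul}, and it yields the connectivity statement of \S~\ref{conn}. The main theorem is proved in \S~\ref{mainproof}. Chow groups have rational coefficients throughout.

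\section{Numerical equivalence and the topology of the link}

\subsection{The Chern character on the link}\label{link}
Let $\pi:Z\to V$ be a resolution which is an isomorphism away from $o$. Let $V_\epsilon$ be a closed conic neighbourhood of $o$, with boundary $L$, and put $Z_\epsilon:=\pi^{-1}(V_\epsilon)$. After shrinking $V$, a finitely generated $R$-module $M$ extends to a coherent sheaf on $V$. We define
\[
\ch_L(M):=\ch(\pi^*M)|_L .
\]
This depends only on $M$ away from $o$, and it is additive.

A complex $F$ as in the introduction extends to a free complex which is exact away from $o$. In particular $\sum(-1)^i\rank F_i=0$, so $\chi_F$ vanishes on modules of finite length. The cone of $M\to R\pi_*\pi^*M$ has homology of finite length. Hence
\begin{equation}\label{res}
\chi_F(M)=\chi(Z,\pi^*F\ot\pi^*M).
\end{equation}

\begin{lemma}\label{homnum}
A homologically trivial class is numerically trivial. A numerically trivial class has rank zero.
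\end{lemma}
\begin{proof}
The complex $F$ has a Chern character with supports in $H^{\mathrm{even}}(V_\epsilon,L;\QQ)$. Since $V_\epsilon$ is contractible, this is the coboundary $\partial\gamma$ of a class $\gamma\in H^{\mathrm{odd}}(L;\QQ)$. By \eqref{res} and the Riemann--Roch theorem with supports \cite{BFM},
\[
\chi_F(M)=\int_{Z_\epsilon}\partial\gamma\cdot\ch(\pi^*M)\cdot\td(Z)=\pm\int_L\gamma\cdot\ch_L(M)\cdot\td(Z)|_L .
\]
This gives the first assertion. If $F$ is the Koszul complex of a system of parameters, then $\chi_F$ is a positive multiple of the rank. This gives the second.
\end{proof}

\begin{lemma}\label{degrees}
If $R$ is a complete intersection, then $\ch_L$ vanishes in all cohomological degrees other than $0$ and $d-1$.
\end{lemma}
\begin{proof}
The link is $(d-2)$-connected \cite{Ha}. By Poincar\'e duality its rational cohomology lies in degrees $0$, $d-1$, $d$ and $2d-1$. The restriction $H^j(Z_\epsilon;\QQ)\to H^j(L;\QQ)$ is zero for $j\geq d$, as a consequence of the decomposition theorem \cite{GM}.
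\end{proof}

\subsection{Matrix factorizations and the polarization}\label{mf}
Suppose that $R$ is a hypersurface $f=0$ of odd dimension $d$. A maximal Cohen--Macaulay module $M$ is the cokernel of a square matrix $\Phi$ belonging to a matrix factorization $\Phi\Psi=\Psi\Phi=f$. The Euler pairing of matrix factorizations and Hochster's pairing are
\begin{align*}
\chi(M,M')&:=\dim\Ext_R^{2i}(M,M')-\dim\Ext_R^{2i+1}(M,M'),\\
\theta(M,M')&:=\dim\Tor^R_{2i}(M,M')-\dim\Tor^R_{2i+1}(M,M'),
\end{align*}
for $i\gg0$. Both are additive and vanish when one argument is free. Dualizing the periodic resolution of $M$ gives
\begin{equation}\label{chitheta}
\chi(M,M')=-\theta(M^*,M').
\end{equation}
On the complement of $f=0$ in a Milnor ball there is a closed $d$-form
\[
\omega_\Phi:=\tr\big((\Phi^{-1}d\Phi)^{d}\big).
\]
It represents a nonzero multiple of the degree $d$ part of the odd Chern character of $\Phi$. We use the following two results.

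\begin{proposition}[{Dao--Kurano \cite[Theorem 1.1]{DK1}}]\label{DK}
If $\alpha\in G_0(R)$ is numerically trivial, then $\theta(-,\alpha)=0$.
\end{proposition}

\begin{proposition}[Brown--Walker \cite{BW}]\label{BW}
If $\chi(M,M)=0$, then $\omega_\Phi$ restricts to zero in the cohomology of the Milnor fibre.
\end{proposition}

We recall where the second statement comes from. The formula of Polishchuk and Vaintrob \cite{PV} expresses $\chi(M,M)$ as a residue. Up to a nonzero constant, this residue is the value on $(\omega_\Phi,\omega_\Phi)$ of the polarization of the vanishing cohomology. By the Hodge--Riemann relations that value is zero only if the class of $\omega_\Phi$ is zero. For these two steps in this form, see also \cite[Lemma 4.3 and Corollary 4.2]{KK} with the trivial group. The statement concerns only the henselization of $R$, where $f$ may be taken to be a polynomial by finite determinacy.

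\subsection{Cones}\label{cones}
The argument for the next lemma is due to Roberts and Srinivas \cite{RS}; see also \cite[Section 7]{Ku} and \cite[Section 5]{DK2}.

\begin{lemma}\label{cone}
Let $X\subset\PP^N$ be a smooth complete intersection of dimension $n\geq1$ with hyperplane class $h$, and let $R$ be the local ring at the vertex of its affine cone. Suppose that for $p<n$, every $\beta\in\CH^p(X)$ with $h\beta=0$ has zero cohomology class. Then $\chi_F(M)=\rank(M)\chi_F(R)$ for all $F$ and $M$.
\end{lemma}
\begin{proof}
Let $Z$ be the blow-up of the vertex. The exceptional divisor $\iota:X\to Z$ has normal bundle $\cO_X(-1)$. By d\'evissage, the class of $\pi^*F$ in the Grothendieck group with supports on $X$ is $\iota_*\xi$ for some $\xi\in K_0(X)$. Its image in $K_0(Z)$ is zero, because $F$ is a free complex with $\sum(-1)^i\rank F_i=0$. Therefore
\[
0=\iota^*\iota_*\xi=(1-[\cO_X(1)])\,\xi .
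\]
It follows that $h\cdot\ch(\xi)=0$ in $\CH^*(X)$. By hypothesis, $\ch_p(\xi)$ has zero cohomology class for $p<n$. Now \eqref{res} and the Riemann--Roch theorem on $X$ give
\[
\chi_F(M)=\chi\big(X,\xi\cdot\iota^*[\pi^*M]\big)=\rank(M)\deg\ch_n(\xi).\qedhere
\]
\end{proof}

\section{Complete intersections containing a linear space}

\subsection{The universal family}\label{family}
Fix $m\geq1$, $c\geq2$ and $e$ as in part (2) of the main theorem, and set
\[
N:=2m+c,\qquad r:=m+c,\qquad \kappa:=(r-1)e-N-1 .
\]
For $e=2$ we have $\kappa=c-3$, and for $e\geq3$ we have $\kappa\geq m+2c-4$. Our hypothesis therefore says that
\begin{equation}\label{kappa}
\kappa\geq1 .
\end{equation}

Let $S:=\CC[x_1,\dots,x_r,s_0,\dots,s_m]$ and $I:=(x_1,\dots,x_r)$, and let $\Lambda\cong\PP^m$ be the linear subspace of $\PP^N$ defined by $I$. Let $W$ be a vector space with basis $y_1,\dots,y_c$. Our parameter space is
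\[
B:=I_e\ot W .
\]
A point $f=\sum f_jy_j$ of $B$ defines the subscheme $X=\{f_1=\dots=f_c=0\}$ of $\PP^N$. Write
\begin{equation}\label{g}
f_j\equiv g_j:=\sum_ig_{ji}(s)\,x_i\pmod{I^2}.
\end{equation}
Then $X$ is smooth of dimension $2m$ along $\Lambda$ exactly when the $c\times r$ matrix $(g_{ji})$ has rank $c$ at every point of $\Lambda$. A general matrix of forms of degree $e-1$ drops rank in codimension $r-c+1=m+1$, so this holds for general $f$. By Bertini's theorem, the open set $B^\circ\subset B$ over which $X$ is smooth of dimension $2m$ is nonempty. We denote the family over $B^\circ$ by $\cX$.

Let $P\to\PP^N$ be the blow-up of $\Lambda$, with exceptional divisor $E$, and let $H$ be the pullback of a hyperplane. The divisors $H$ and $H-E$ are nef, and
\[
\cL:=\cO_P(eH-E)
\]
is ample and generated by $H^0(P,\cL)=I_e$. Since $K_P=-(N+1)H+(r-1)E$, we have
\begin{equation}\label{J}
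H^0(P,K_P\ot\cL^{r-1+\nu})=J_\nu:=(I^\nu)_{\kappa+\nu e}\qquad(\nu\geq0).
\end{equation}

Put $\cE:=\cL\ot W$ and define a vector bundle $\cN$ by
\begin{equation}\label{N}
0\to\cN\to B\ot\cO_P\to\cE\to0 .
\end{equation}
The universal zero locus $\cY\subset P\times B$ is the total space of $\cN$. From now on fix $f\in B^\circ$, and let $Y\subset P$ be the fibre of $\cY$ over $f$. By the rank condition on $(g_{ji})$, the intersection $Y\cap E$ is a $\PP^{m-1}$-bundle over $\Lambda$. Thus $Y$ is smooth of codimension $c$ and transverse to $E$, and $Y\setminus E=X\setminus\Lambda$.

\subsection{Logarithmic infinitesimal invariants}\label{inv}
We abbreviate $\Omega^i:=\Omega^i_P(\log E)$ and $\cT:=(\Omega^1)^\vee$. The variety $P$ is toric. Its Euler sequence with a logarithmic pole along $E$ becomes, after cancelling a trivial summand,
\begin{equation}\label{euler}
0\to\Omega^1\to\cQ\to\cO_P\to0,\qquad \cQ:=\cO_P(E-H)^{\oplus r}\oplus\cO_P(-H)^{\oplus(m+1)} .
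\end{equation}
We write $h$ for the hyperplane class in any of the cohomology groups below.

\begin{lemma}\label{bott}
\begin{enumerate}
\item For $t>0$ and $q<N$ we have $H^q(P,\Omega^i\ot\cL^{-t})=0$.
\item The group $H^q(P,\Omega^i)$ is one-dimensional and spanned by $h^i$ if $q=i\leq r-1$, and it is zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{euler}, $\Omega^i$ has the right resolution $\ext^i\cQ\to\ext^{i-1}\cQ\to\dots\to\cO_P$. After twisting by $\cL^{-t}$, each term is a sum of inverses of ample line bundles. So (1) follows from Kodaira vanishing.

The complement $P\setminus E=\PP^N\setminus\Lambda$ is a vector bundle over $\PP^{r-1}$. So (2) follows from the degeneration of the logarithmic Hodge-to-de Rham spectral sequence \cite{De}.
\end{proof}

Consider the bundles
\[
\cA:=\Omega^1\oplus(B^\vee\ot\cO_P)\ \text{ on }P,\qquad
\cG:=\Omega^1_{\cY}(\log E)|_Y\ \text{ on }Y,
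\]
where $E$ also denotes its preimage in $\cY$. The bundle $\cA$ is the restriction of $\Omega^1_{P\times B}(\log E)$ to $P\times\{f\}$. Restriction of forms therefore gives surjections $\ext^p\cA\to\ext^p\cG$. Since $\cY\to P$ is the vector bundle $\cN$, there is an exact sequence
\begin{equation}\label{G}
0\to\Omega^1|_Y\to\cG\to\cN^\vee|_Y\to0 .
\end{equation}

Let $T\to B^\circ$ be an \'etale neighbourhood of $f$, and let $\cX_T$ and $\cY_T$ be the induced families. Given a cycle on $\cX_T$, pull it back to $\cY_T$, take its class in Hodge cohomology, allow logarithmic poles along $E$, and restrict to $Y$. This defines maps
\begin{equation}\label{delta}
\delta:\CH^p(\cX_T)\to H^p(\cY_T,\Omega^p_{\cY_T})\to H^p(Y,\ext^p\cG).
\end{equation}
They are compatible with products, and $\delta(h)=h$.

\subsection{A Koszul complex}\label{koszul}
Regard $B$ and the spaces $J_\nu\ot\Sym^aW$ as subspaces of $S[y_1,\dots,y_c]$. Multiplication gives the Koszul complex
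\begin{equation}\label{K}
\ext^2B\ot J_0\ot\Sym^{m-1}W\to B\ot J_1\ot\Sym^mW\to J_2\ot\Sym^{m+1}W .
\end{equation}
Let $Z_0$ be the kernel of the multiplication map $B\ot J_0\ot\Sym^mW\to J_1\ot\Sym^{m+1}W$. Multiplying the factor $J_0$ by $f_j$ sends $Z_0$ to cycles in the middle term of \eqref{K}.

\begin{lemma}\label{exact}
Every cycle in the middle term of \eqref{K} is the sum of a boundary and an element of $f_1Z_0+\dots+f_cZ_0$.
\end{lemma}
\begin{proof}
The complex \eqref{K} is a direct sum indexed by the monomials $\mu$ of its last term. Fix $\mu$. Let $\Gamma$ be the set of its $\kappa+2e$ factors of the form $x_i$ or $s_i$, where repeated factors are counted as distinct elements. Let $\Gamma'\subset\Gamma$ consist of the factors $x_i$, and let $\Delta$ be the set of the $m+1$ factors $y_j$. Then $|\Gamma'|\geq2$ and $|\Delta|\geq2$.

Call an $e$-element subset $A\subset\Gamma$ \emph{admissible} if it meets $\Gamma'$ without containing it. For $A$ admissible and $y\in\Delta$, let $b\in B$ be the product of $y$ and the elements of $A$, and let $\langle A,y\rangle$ be the class of $b\ot(\mu/b)$ modulo boundaries. These tensors span the $\mu$-part of the middle term, and their differences span its cycles. Applying the differential to $(b\wedge b')\ot(\mu/bb')$ shows that
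\begin{equation}\label{edge}
\langle A,y\rangle=\langle A',y'\rangle\qquad\text{if $A\cap A'=\emptyset$ and $y\neq y'$ in $\Delta$.}
\end{equation}

Fix $z\in\Gamma'$ and $y\in\Delta$. We claim that $\langle A,y\rangle$ is the same for all admissible $A$ not containing $z$. Any two such sets are joined by a chain of such sets in which consecutive members differ in one element. Indeed, one first brings in an element of $\Gamma'$ belonging to the second set, and then keeps it while exchanging the others. So suppose that $|A\cup A'|=e+1$. By \eqref{kappa}, the complement of $A\cup A'$ has at least $e$ elements. It thus contains an $e$-element set $A''$ with $z\in A''$. This set is admissible, and two applications of \eqref{edge} prove the claim.

Denote the common value by $u(z,y)$. For $z\neq z'$ in $\Gamma'$ there are disjoint $e$-element sets containing $z'$ and $z$ respectively. Hence
\begin{equation}\label{u}
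u(z,y)=u(z',y')\qquad\text{if $z\neq z'$ in $\Gamma'$ and $y\neq y'$ in $\Delta$.}
\end{equation}
If $|\Gamma'|\geq3$ or $|\Delta|\geq3$, these relations identify all the $u(z,y)$, so the $\mu$-part of \eqref{K} is exact. This proves the lemma for $m\geq2$.

Now let $m=1$. Only the monomials $\mu=x_ix_{i'}\nu(s)y_ky_l$ can contribute to the homology. For such $\mu$, the homology is spanned by the class of
\begin{equation}\label{minor}
x_i\sigma y_k\ot x_{i'}\sigma'y_l-x_i\sigma y_l\ot x_{i'}\sigma'y_k ,
\end{equation}
where $\nu=\sigma\sigma'$ and $\deg\sigma=e-1$. By the claim, this class does not depend on the factorization of $\nu$. By \eqref{u}, it is antisymmetric in $(i,i')$. Let $U$ be the span of $x_1,\dots,x_r$. For each pair $(k,l)$, sending $(x_i\wedge x_{i'})\ot\nu$ to \eqref{minor} defines a linear map $\vartheta_{kl}$ from $\ext^2U\ot\CC[s]_{\kappa+2e-2}$ to the homology of \eqref{K}. The images of these maps span the homology.

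For monomials $\sigma,\tau\in\CC[s]$ of degrees $e-1$ and $\kappa$, the element
\[
w:=x_i\sigma y_k\ot\tau y_l-x_i\sigma y_l\ot\tau y_k
\]
lies in $Z_0$. The cycle $(f_j-g_j)w$ involves only monomials $\mu$ with $|\Gamma'|\geq3$, so it is a boundary. Hence the class of $f_jw$ is $\vartheta_{kl}\big((x_i\wedge g_j)\sigma\tau\big)$.

It remains to see that the elements $(x_i\wedge g_j)\sigma\tau$ span $\ext^2U\ot\CC[s]_{\kappa+2e-2}$. On $\Lambda=\PP^1$, the $g_j$ span a subbundle $\cU\cong\cO(1-e)^{\oplus c}$ of $U\ot\cO$ of corank one. This gives an exact sequence
\[
0\to\Sym^2\cU\to U\ot\cU\to\ext^2U\ot\cO\to0 .
\]
After twisting by $\cO(\kappa+2e-2)$, the first term is a sum of copies of $\cO(\kappa)$ and has no $H^1$. So the last map is surjective on global sections, as required.
\end{proof}

\subsection{Connectivity}\label{conn}
The proof of the next proposition follows the pattern of Nori's argument; compare \cite[Chapter 8]{Vo2}.

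\begin{proposition}\label{nori}
The group $H^m(Y,\ext^m\cG)$ is spanned by $h^m$, and $h^{m+1}$ is nonzero in $H^{m+1}(Y,\ext^{m+1}\cG)$.
\end{proposition}
\begin{proof}
Since $c\geq2$, we have $m+1\leq r-1$. By Lemma~\ref{bott}(2), for $p=m$ and $p=m+1$ the group $H^p(P,\ext^p\cA)$ is one-dimensional and spanned by $h^p$. It therefore suffices to prove
\begin{equation}\label{goal}
H^{m+1}\big(P,\ker(\ext^p\cA\to\ext^p\cG)\big)=0\qquad\text{for }p=m,\ m+1 .
\end{equation}
By \eqref{G}, this kernel has a filtration with graded pieces $\Omega^i\ot\cK_j$, where $i+j=p$ and
\[
\cK_j:=\ker\big(\ext^jB^\vee\ot\cO_P\to\ext^j\cN^\vee|_Y\big).
\]
We show that $H^{m+1}(P,\Omega^i\ot\cK_j)=0$ for each such pair $(i,j)$.

The dual of \eqref{N} gives a left resolution of $\ext^j\cN^\vee$ by the bundles $\ext^{j-a}B^\vee\ot\Sym^a\cE^\vee$. The Koszul complex of the section $f$ of $\cE$ resolves $\cO_Y$. Taking their tensor product and removing the term of degree zero, we obtain a resolution of $\cK_j$ with terms
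\[
\ext^{j-a}B^\vee\ot\Sym^a\cE^\vee\ot\ext^k\cE^\vee,\qquad 0\leq a\leq j,\quad0\leq k\leq c,\quad a+k>0,
\]
placed in homological degree $a+k-1$. Each term is a sum of copies of $\cL^{-a-k}$. By Lemma~\ref{bott}(1), its tensor product with $\Omega^i$ has cohomology only in degree $N$.

By Serre duality, $H^{m+1}(P,\Omega^i\ot\cK_j)$ is thus dual to the cohomology, in total degree $N-m=r$, of the double complex
\[
C^{a,k}:=\ext^{j-a}B\ot H^0(P,\ext^i\cT\ot K_P\ot\cL^{a+k})\ot\Sym^aW\ot\ext^kW .
\]
The differential raising $a$ is the Koszul differential given by multiplication with elements of $B$. The differential raising $k$ is the wedge product with $\sum f_ly_l$. Since $k\leq c$ and $a\leq j\leq m+1$, the only possible positions of total degree $r$ are
\[
(a,k)=(m,c)\quad\text{and}\quad(a,k)=(m+1,c-1).
\]
If $j<m$, neither occurs and there is nothing to prove.

Suppose that $j=m$, so that $i\leq1$ and only $(m,c)$ occurs. We show that $C^{m-1,c}\to C^{m,c}$ is surjective. As $W\ot\Sym^{m-1}W\to\Sym^mW$ is surjective, this amounts to the surjectivity of
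\begin{equation}\label{surj}
I_e\ot H^0\big(P,\ext^i\cT(\kappa H)\big)\to H^0\big(P,\ext^i\cT((\kappa+e)H-E)\big).
\end{equation}
For $i=0$ this is the equality $I_eS_\kappa=I_{\kappa+e}$. For $i=1$ we use the dual of \eqref{euler}. Since $H^1(P,K_P\ot\cL^r)=0$, the target of \eqref{surj} is a quotient of
\[
(I^2)_{\kappa+e+1}^{\oplus r}\oplus I_{\kappa+e+1}^{\oplus(m+1)} .
\]
Surjectivity then follows from $I_eI_{\kappa+1}=(I^2)_{\kappa+e+1}$ and $I_eS_{\kappa+1}=I_{\kappa+e+1}$.

Finally suppose that $j=m+1$, so that $i=0$. The map $C^{m,c-1}\to C^{m+1,c-1}$ is surjective, again because $I_eS_\kappa=I_{\kappa+e}$. So every cocycle of total degree $r$ is cohomologous to a cocycle lying in $C^{m,c}$. By \eqref{J}, the row $C^{m-1,c}\to C^{m,c}\to C^{m+1,c}$ is the complex \eqref{K}. The subspace $Z_0\ot\ext^{c-1}W$ of $C^{m,c-1}$ is killed by the differential raising $a$, so the total differential maps it onto $f_1Z_0+\dots+f_cZ_0\subset C^{m,c}$. By Lemma~\ref{exact}, our cocycle is a coboundary. This proves \eqref{goal}.
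\end{proof}

\section{Proof of the main theorem}\label{mainproof}

We keep the notation of \S~\ref{family}. Call $f\in B$ \emph{very general} if its coordinates in the monomial basis are algebraically independent over $\QQ$. Such a point lies in $B^\circ$.

\begin{theorem}\label{chow}
Let $X$ be defined by a very general $f\in B$. If $\beta\in\CH^m(X)$ satisfies $h\beta=0$ in $\CH^{m+1}(X)$, then its class $[\beta]\in H^{2m}(X;\QQ)$ is zero.
\end{theorem}
\begin{proof}
The cycle $\beta$ and a rational equivalence $h\beta\sim0$ are defined over a finitely generated subfield of $\CC$ containing the coordinates of $f$. As $f$ is very general, they spread out over a smooth morphism to $B^\circ$, with a point above $f$ at which we recover $\beta$. Restrict to a subvariety through this point which is \'etale over $B^\circ$. We obtain an \'etale neighbourhood $T$ of $f$ and a cycle $\beta_T\in\CH^m(\cX_T)$ with $\beta_T|_X=\beta$ and $h\beta_T=0$.

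By Proposition~\ref{nori}, $\delta(\beta_T)=\lambda h^m$ for some $\lambda\in\CC$. Then
\[
\lambda h^{m+1}=\delta(h\beta_T)=0,
\]
and the same proposition gives $\lambda=0$. Applying the natural map $\ext^m\cG\to\Omega^m_Y(\log(Y\cap E))$, we see that the class of $\beta$ vanishes in
\[
H^m\big(Y,\Omega^m_Y(\log(Y\cap E))\big)=\mathrm{gr}^m_{\mathrm{Fil}}H^{2m}(X\setminus\Lambda;\CC),
\]
where $\mathrm{Fil}$ is the Hodge filtration.

The restriction of $[\beta]$ to $X\setminus\Lambda$ has type $(m,m)$ in the pure Hodge structure $W_{2m}H^{2m}(X\setminus\Lambda)$. It is therefore zero. By the localization sequence, $[\beta]=a[\Lambda]$ for some $a\in\QQ$. Finally $a=\deg(h^m\beta)=0$.
\end{proof}

\begin{lemma}\label{plane}
Let $R$ be the local ring at the vertex of the affine cone over $X$, and let $\Pi$ be the affine cone over $\Lambda$. Then $\ch_L(\cO_\Pi)\neq0$.
\end{lemma}
\begin{proof}
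The link is a circle bundle over $X$ with Euler class $\pm h$. The component of $\ch_L(\cO_\Pi)$ in degree $2m$ is the pullback of $[\Lambda]$. By the Gysin sequence and the Lefschetz hyperplane theorem, it vanishes only if $[\Lambda]$ is a rational multiple of $h^m$. Comparing degrees would then give $[\Lambda]=e^{-c}h^m$. The self-intersection number of $\Lambda$ would be $e^{-c}$, which is not an integer.
\end{proof}

\begin{proof}[Proof of the main theorem]
(1) Let $\alpha\in G_0(R)$ be numerically trivial. It has rank zero by Lemma~\ref{homnum}. If $d$ is even, Lemma~\ref{degrees} shows that $\ch_L(\alpha)=0$.

Suppose that $d$ is odd and $c=1$. It remains to show that the component of $\ch_L(\alpha)$ in degree $d-1$ vanishes. Taking syzygies, we can write $\alpha\equiv[M]$ modulo $\ZZ[R]$, where $M=\coker\Phi$ is maximal Cohen--Macaulay. By \eqref{chitheta} and Proposition~\ref{DK},
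\[
\chi(M,M)=-\theta(M^*,\alpha)=0 .
\]
By Proposition~\ref{BW}, the class of $\omega_\Phi$ vanishes on the Milnor fibre.

Let $\Sigma$ be the boundary of a Milnor ball, so that $L\subset\Sigma$. Since $d\geq3$, the Milnor fibre has no cohomology in degree $d-1$. By the Wang sequence, $H^d(\Sigma\setminus L;\CC)$ injects into the cohomology of the Milnor fibre. Hence $[\omega_\Phi]=0$ in $H^d(\Sigma\setminus L;\CC)$.

The coboundary of $[\omega_\Phi]$ in $H^{d+1}(\Sigma,\Sigma\setminus L;\CC)$ is a nonzero multiple of the degree $d+1$ part of the Chern character with supports of the two-term complex $\Phi$. This complex resolves $M$, and $L$ has trivial normal bundle in $\Sigma$. By the Riemann--Roch theorem for an embedding, the Thom isomorphism identifies its Chern character with $\ch_L(M)$. So $\ch_L(M)$ vanishes in degree $d-1$, and so does $\ch_L(\alpha)$.

(2) The ring $R$ is the local ring at the vertex of the cone over the smooth complete intersection $X$ of Theorem~\ref{chow}. It has dimension $2m+1$, and its codimension is $c$ because $e\geq2$.

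Let $\beta\in\CH^p(X)$ satisfy $h\beta=0$, with $p<2m$. If $p=m$, then $[\beta]=0$ by Theorem~\ref{chow}. If $p\neq m$, then $H^{2p}(X;\QQ)=\QQ h^p$ and $h^{p+1}\neq0$, so again $[\beta]=0$. Lemma~\ref{cone} now gives $\chi_F(M)=\rank(M)\chi_F(R)$ for all $F$ and $M$. In particular $\cO_\Pi$, which has rank zero, is numerically trivial. It is not homologically trivial by Lemma~\ref{plane}.
\end{proof}

\begin{corollary}
For every $c\geq2$ there is a three-dimensional isolated complete intersection singularity $R$ of codimension $c$ with the following properties. Its divisor class group is infinite, and
\[
\sum_i(-1)^i\dim_\CC\Tor_i^R(M,M')=0
\]
for every finitely generated torsion module $M$ and every module $M'$ of finite length and finite projective dimension.
\end{corollary}
\begin{proof}
Take $m=1$ in part (2). The divisor $\Pi$ has nonzero class in $H^2(L;\QQ)$, so it has infinite order in the class group.
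\end{proof}

By \cite[Corollary 1.3]{DK1}, no hypersurface has both properties.

\begin{remark}
The hypothesis $c\geq4$ for $e=2$ cannot be dropped. For $m=1$ and $c=2$ or $3$, the surface $X$ is a del Pezzo or a K3 surface. In both cases $h$ annihilates every divisor class of degree zero; for K3 surfaces this is a theorem of Beauville and Voisin \cite{BV}. On the other hand, for $e=3$, $c=2$ and $m\geq2$ the variety $X$ is Fano. So D fails even for rational complete intersection singularities, in every odd dimension at least five.
\end{remark}

\begin{remark}
Our examples have transcendental coefficients. The conditional theorem of Roberts and Srinivas \cite{RS} predicts that this is unavoidable for cones. We make no claim about complete intersections of odd dimension and codimension at least two that are defined over $\overline{\QQ}$.
\end{remark}

\end{document}
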